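\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Geodesic Rigidity of Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a gradient Ricci soliton shares its unparametrized geodesics with a metric that has a different Levi-Civita connection. Unless the soliton is Einstein, it must locally be a warped product of an interval and an Einstein manifold. We deduce that two solitons with the same geodesics have the same connection or are both Einstein. We also extend to gradient solitons the theorem of Kiosak and Matveev that complete Einstein metrics are geodesically rigid. Apart from spherical space forms, the only exceptions are the Bryant solitons and the cigar.
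\end{abstract}
\maketitle

\section*{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold with $n\geq2$. It is a \emph{gradient Ricci soliton} if
\[
\Ric+\Hess f=\lambda g
\]
for a function $f$ and a constant $\lambda$. The soliton is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\lambda$ is positive, zero or negative. The subject of this paper is the extent to which such a metric can be recovered from its geodesics.

\begin{defn*}
Two metrics $g$ and $\bar g$ are \emph{geodesically equivalent} if they have the same geodesics as unparametrized curves. They are \emph{affinely equivalent} if they have the same Levi-Civita connection.
\end{defn*}

For Einstein metrics this is a classical problem, which arose in general relativity. Petrov \cite{Petrov} and Hall and Lonie \cite{HL} studied the four-dimensional case. Mike\v s \cite{Mikes} showed that a metric geodesically equivalent to an Einstein metric, but not affinely equivalent to it, is again Einstein. The global problem was solved by Kiosak and Matveev \cite{KM}: for $n\geq3$, two complete geodesically equivalent metrics, one of which is Einstein, are affinely equivalent or both have constant positive curvature.

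To our knowledge the problem has remained open for Ricci solitons, even on closed manifolds. The arguments for Einstein metrics rest on the vanishing of the divergence of the curvature tensor, and this fails on a soliton. Our first result solves the local problem. Throughout, \emph{Einstein} means that $\Ric$ is a constant multiple of $g$, also when $n=2$.

\begin{thma}
Let $(M,g,f)$ be a gradient Ricci soliton that is not Einstein. Suppose that $\bar g$ is geodesically but not affinely equivalent to $g$. Then each point of an open dense subset of $M$ has a neighborhood on which
\[
g=dt^2+r(t)^2g_F,\qquad f=f(t),
\]
where $g_F$ is Einstein and $r'\neq0$. On this neighborhood $\bar g$ is a constant multiple of
\[
g_\kappa=\frac{dt^2}{(1+\kappa r^2)^2}+\frac{r^2}{1+\kappa r^2}\,g_F
\]
for some constant $\kappa\neq0$.
\end{thma}

\begin{rem*}
No completeness is assumed, so the theorem applies when $\bar g$ is defined only on a connected open subset. Conversely, $g_\kappa$ is always geodesically equivalent to $g$, see Example \ref{ex:warped}.
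\end{rem*}

Next we ask whether $\bar g$ can itself be a soliton. Here the answer is quite different from the one that Mike\v s found for Einstein metrics.

\begin{thmb}
Two geodesically equivalent gradient Ricci solitons are affinely equivalent or are both Einstein.
\end{thmb}

\begin{rem*}
The potentials and the constants $\lambda$ of the two solitons are not assumed to be related. The analogous question for conformally equivalent solitons was treated by Jauregui and Wylie \cite{JW} when the potentials differ by a constant.
\end{rem*}

\begin{rem*}
Theorem B implies that every local projective vector field on a non-Einstein gradient Ricci soliton is affine, see Corollary \ref{cor:fields}. For complete vector fields on complete manifolds this follows from Matveev's proof of the projective Lichnerowicz--Obata conjecture \cite{Matveev}.
\end{rem*}

Our last main result is the global one. We regard Hamilton's cigar as the two-dimensional Bryant soliton.

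\begin{thmc}
Let $(M,g,f)$ be a complete gradient Ricci soliton and let $\bar g$ be a complete metric geodesically equivalent to $g$. Then one of the following holds:
\begin{enumerate}
\item $g$ and $\bar g$ are affinely equivalent;
\item $g$ and $\bar g$ have constant positive curvature;
\item up to scaling, $g$ is the Bryant soliton and $\bar g$ is one of the metrics $g_\kappa$.
\end{enumerate}
\end{thmc}

\begin{rem*}
Case (3) occurs in every dimension, see Example \ref{ex:bryant}. Thus the theorem characterizes the Bryant soliton among all complete noncompact gradient solitons, with no assumption on curvature, on asymptotics, or on the sign of $\lambda$.
\end{rem*}

\begin{rem*}
For shrinking and steady solitons that are not Einstein, $\bar g$ need not be complete or even globally defined, see Proposition \ref{prop:nonexpanding}. Ricci solitons on closed manifolds are gradient \cite{Perelman}, so all of them are covered. We do not treat non-gradient solitons or, in contrast to \cite{KM}, indefinite metrics.
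\end{rem*}

Section 1 recalls the linear system that governs geodesic equivalence and describes the examples. In Section 2 we compute the curvature in Levi-Civita's coordinates and derive the identity on which the proof of Theorem A is based. That proof is given in Section 3. In Section 4 we obtain Theorem B by showing that a common solution of two soliton equations is an algebraic function. Section 5 deals with complete solitons and contains the proof of Theorem C.

\section{Preliminaries and Examples}

Given two metrics $g$ and $\bar g$, let $L$ be the positive $g$-self-adjoint operator determined by
\begin{equation}\label{eq:gbar}
\bar g=(\det L)^{-1}g(L^{-1}\cdot,\cdot).
\end{equation}
By a theorem of Sinyukov \cite{Sinyukov}, see also \cite{BolMat}, the metrics are geodesically equivalent if and only if
\begin{equation}\label{eq:L}
(\nabla_XL)Y=g(\Lambda,Y)X+g(X,Y)\Lambda,\qquad \Lambda=\tfrac12\nabla\tr L.
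\end{equation}
In that case they are affinely equivalent exactly when $\Lambda=0$. Interchanging the two metrics replaces $L$ by $L^{-1}$.

On a gradient Ricci soliton $g$ and $f$ are real analytic in suitable coordinates \cite{Ivey,Kotschwar}. So a soliton that is Einstein on an open set is Einstein. Solutions of \eqref{eq:L} are analytic as well. Indeed, $L-(\tr L)I$ is a Killing tensor that determines $L$, and the Killing operator has injective symbol.

\begin{example}\label{ex:warped}
On a warped product $g=dt^2+r(t)^2g_F$ the field $V=r\partial_t$ satisfies $\nabla V=r'I$. Hence
\[
L=I+\kappa\,g(V,\cdot)V
\]
solves \eqref{eq:L} with $\Lambda=\kappa r'V$. Where $1+\kappa r^2>0$, the metric \eqref{eq:gbar} is $g_\kappa$.
\end{example}

\begin{example}\label{ex:bryant}
The Bryant soliton is the nonflat rotationally symmetric steady soliton $dt^2+r(t)^2g_{S^{n-1}}$ on $\Real^n$. The function $r^2$ grows linearly in $t$ when $n\geq3$ and is bounded when $n=2$, see \cite[Chapter 1]{Chow}. Since $V$ is smooth at the origin, $g_\kappa$ is a smooth metric on $\Real^n$ for every $\kappa>0$. It is complete because $\int_0^\infty(1+\kappa r^2)^{-1}dt=\infty$, and it is not affinely equivalent to $g$.
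\end{example}

We will use the classical local normal form for solutions of \eqref{eq:L}.

\begin{thm}[Levi-Civita \cite{LC}, see also \cite{BolMat,Matveev}]\label{thm:LC}
Each point of an open dense set has a connected neighborhood
\[
U=I_1\times\dots\times I_k\times F_{k+1}\times\dots\times F_l
\]
with the following properties. The tangent bundles $E_1,\dots,E_l$ of the factors are the eigenbundles of $L$, with pointwise distinct eigenvalues $x_1,\dots,x_l$. For $i\leq k$ the eigenvalue $x_i$ is a coordinate on the interval $I_i$, while $x_a$ is constant for $a>k$. The metric is
\[
g=\sum_{i\leq k}\Bigl(\prod_{j\leq k,\ j\neq i}|x_i-x_j|\Bigr)h_i(x_i)\,dx_i^2
+\sum_{a>k}r_a^2\,g_a,\qquad r_a^2=\prod_{j\leq k}|x_j-x_a|,
\]
where $h_i>0$ and $g_a$ is a metric on $F_a$.
\end{thm}

We call $U$ a \emph{Levi-Civita chart of order $k$}. Note that $k\geq1$ if and only if $\Lambda\neq0$ on $U$.

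\section{Curvature in a Levi-Civita Chart}

In this section we fix a Levi-Civita chart of order $k\geq1$. The indices $i,j$ run from $1$ to $k$, and $a,b,c$ run from $1$ to $l$. Write $m_a$ for the rank of $E_a$, and put $\partial_i=\partial/\partial x_i$ and $e_i=\partial_i/|\partial_i|$. Then
\[
\Lambda=\sum_i\Lambda_ie_i,\qquad e_i=2\Lambda_i\partial_i,
\]
where $\Lambda_i>0$ depends only on $x_1,\dots,x_k$. A unit section of $E_a$ is \emph{adapted} if it is the normalized lift of a vector field on the $a$-th factor. Our curvature convention is that the unit sphere has $R(X,Y)=X\wedge Y$, where $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$.

Differentiating $Le_i=x_ie_i$ and using \eqref{eq:L} gives
\begin{equation}\label{eq:conn}
\nabla_Ye_i=\frac{\Lambda_i}{x_i-x_a}\,Y\qquad\text{for }Y\in E_a,\ a\neq i.
\end{equation}
From the form of the metric we also have, for any function $u$ and $i\neq j$,
\begin{equation}\label{eq:mixed}
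\Hess u(\partial_i,\partial_j)=\partial_i\partial_ju+\frac{\partial_iu-\partial_ju}{2(x_i-x_j)}.
\end{equation}

The next lemma expresses the curvature through divided differences. This description is known, and it comes from the commutator identity used in \cite{BKM}.

\begin{lem}\label{lem:curv}
The operator $\nabla\Lambda$ acts on $E_a$ as multiplication by a function $\nu_a$ of $x_1,\dots,x_k$. For $Z\in E_a$ and $W\in E_b$ with $a\neq b$ we have
\[
R(Z,W)=K_{ab}\,Z\wedge W,\qquad K_{ab}=\frac{\nu_b-\nu_a}{x_a-x_b}.
\]
The Ricci operator preserves each $E_a$, and its eigenvalue on $E_i$ is
\[
\rho_i=\sum_{a\neq i}m_aK_{ia}.
\]
\end{lem}

\begin{proof}
For $a>k$ the first claim follows from \eqref{eq:conn}, with $\nu_a=\sum_i\Lambda_i^2/(x_i-x_a)$. As $\nabla\Lambda$ is the Hessian of $\frac12\sum_ix_i$, it is self-adjoint and preserves the span of the $e_i$. By \eqref{eq:mixed} it is diagonal on this span, and its entries involve only $x_1,\dots,x_k$.

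Differentiating \eqref{eq:L} and antisymmetrizing yields
\[
[R(X,Y),L]=[\nabla\Lambda,X\wedge Y].
\]
Apply both sides to $Z$ and take the inner product with $W$. The result is
\[
(x_a-x_b)\,g(R(X,Y)Z,W)=(\nu_b-\nu_a)\,g((X\wedge Y)Z,W)
\]
for all $X$ and $Y$. The pair symmetry of $R$ now gives the formula for $R(Z,W)$. The statements about $\Ric$ follow by taking the trace in an eigenbasis of $L$.
\end{proof}

\begin{lem}\label{lem:hess}
Suppose that the operator $T=\nabla\nabla u$ preserves each $E_a$. Let $Y$ be an adapted section of $E_a$ with $a\neq i$, and put $T_i=g(Te_i,e_i)$ and $T_Y=g(TY,Y)$. Then
\[
\partial_iT_Y-\frac{T_i-T_Y}{2(x_i-x_a)}=-K_{ia}\,\partial_iu.
\]
\end{lem}

\begin{proof}
We take the inner product of $Y$ with the Ricci identity
\[
(\nabla_{e_i}T)Y-(\nabla_YT)e_i=R(e_i,Y)\nabla u.
\]
Since $Y$ is adapted, $\nabla_{e_i}Y$ is orthogonal to $E_a$. So the first term contributes $e_i(T_Y)$. By \eqref{eq:conn} we have $g((\nabla_YT)e_i,Y)=\Lambda_i(T_i-T_Y)/(x_i-x_a)$. By Lemma \ref{lem:curv} the right side contributes $-K_{ia}e_i(u)$. Now divide by $2\Lambda_i$.
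\end{proof}

For distinct $a,b,c$ define
\[
G_{abc}=\frac{K_{ab}-K_{ac}}{x_b-x_c}.
\]
This is a second divided difference of $-\nu$, so it is symmetric in its three indices.

\begin{lem}\label{lem:bianchi}
For distinct $i,a,b$ we have $\partial_iK_{ab}=G_{iab}$. If $Y$ is an adapted section of $E_a$ with $a\neq i$, and $\rho_Y=\Ric(Y,Y)$, then
\[
\partial_i\rho_Y=\partial_iK_{ia}+\frac{\rho_i-\rho_Y}{x_i-x_a}.
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:hess} with $u=\frac12\tr L$ gives $\partial_i\nu_a=-K_{ia}$ for $a\neq i$. This implies the first formula.

For the second, let $Z$ be an adapted field orthogonal to $Y$ and $e_i$. We claim that
\begin{equation}\label{eq:sec}
\partial_i\sec(Y,Z)=\frac{\sec(e_i,Z)-\sec(Y,Z)}{x_i-x_a}.
\end{equation}
If $Z\in E_b$ with $b\neq a$, this is the first formula. If $Z\in E_a$, then $a>k$ and $g$ is a warped product with fiber $F_a$. Hence
\[
\sec(Y,Z)=\frac{\sec_{g_a}(Y,Z)-|\nabla r_a|^2}{r_a^2},\qquad
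\nabla_{e_i}\nabla r_a=-r_aK_{ia}e_i.
\]
The second equation gives $\partial_i|\nabla r_a|^2=-K_{ia}\partial_i(r_a^2)$. Since $\partial_i(r_a^2)=r_a^2/(x_i-x_a)$, we obtain \eqref{eq:sec} again. It remains to sum \eqref{eq:sec} over an adapted orthonormal frame of $\{Y,e_i\}^\perp$.
\end{proof}

Now we bring in the soliton equation. The following identity takes the place of the equation $\operatorname{div}R=0$ that is used for Einstein metrics in \cite{Mikes,KM}.

\begin{prop}\label{prop:key}
If $(g,f)$ is a gradient Ricci soliton, then $\Ric$ acts on each $E_a$ as multiplication by a function $\rho_a$, and
\begin{equation}\label{eq:key}
(x_i-x_a)\bigl(K_{ia}\,\partial_if-\partial_iK_{ia}\bigr)=\tfrac12(\rho_i-\rho_a)\qquad\text{for }a\neq i.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:curv} the operator $\nabla\nabla f=\lambda I-\Ric$ preserves each $E_a$. Lemmas \ref{lem:hess} and \ref{lem:bianchi} therefore give
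\[
K_{ia}\,\partial_if=\partial_i\rho_Y-\frac{\rho_i-\rho_Y}{2(x_i-x_a)}
=\partial_iK_{ia}+\frac{\rho_i-\rho_Y}{2(x_i-x_a)}.
\]
In particular $\rho_Y$ is the same for all unit vectors $Y\in E_a$ at a given point.
\end{proof}

\section{The Local Structure}

Here we prove Theorem A. We treat charts of order at least two first, and then charts of order one. The former lead to the following pair of equations.

\begin{lem}\label{lem:functional}
Let $\varphi$ be a smooth nowhere vanishing function on an open subset of $\Real^2$ such that
\[
\varphi_{xy}=0,\qquad \varphi(\varphi_x-\varphi_y)=2(x-y)\varphi_x\varphi_y.
\]
Then $\varphi$ is locally constant.
\end{lem}

\begin{proof}
Where $\varphi_x\varphi_y=0$, the second equation shows that both derivatives vanish. Suppose then that $\varphi_x\varphi_y\neq0$ on a rectangle. Write $\varphi=u(x)-v(y)$, and let $x=\xi(u)$ and $y=\eta(v)$ be the inverse functions. The second equation becomes
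\[
(u-v)(\xi'+\eta')+2(\xi-\eta)=0.
\]
Differentiating in $u$ and in $v$ gives
\[
3\xi'+\eta'+(u-v)\xi''=0,\qquad \xi'+3\eta'-(u-v)\eta''=0.
\]
The $v$-derivative of the first of these says that $\eta''(v)=\xi''(u)$, so both sides equal one constant. The $u$-derivative shows that this constant is zero. Thus $3\xi'+\eta'=\xi'+3\eta'=0$, which contradicts $\xi'\neq0$.
\end{proof}

\begin{prop}\label{prop:order2}
A gradient Ricci soliton with a Levi-Civita chart of order $k\geq2$ is Einstein.
\end{prop}

\begin{proof}
Write $x=x_1$, $y=x_2$ and $K=K_{12}$. We only differentiate in $x$ and $y$, so the other coordinates serve as parameters. Since $\Hess f(\partial_1,\partial_2)=0$, formula \eqref{eq:mixed} allows us to define
\begin{equation}\label{eq:q}
q=\frac{f_x-f_y}{2(x-y)}=-f_{xy}.
\end{equation}
Applying $\partial_x\partial_y$ to $2(x-y)f_{xy}+f_x-f_y=0$ gives
\begin{equation}\label{eq:qEPD}
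2(x-y)q_{xy}=q_x-q_y.
\end{equation}
Put $G_a=G_{12a}$ for $a>2$. By Lemma \ref{lem:curv} we have $\rho_1-\rho_2=(x-y)\sum_{a>2}m_aG_a$. So \eqref{eq:key} yields
\begin{equation}\label{eq:12}
Kf_x-K_x=Kf_y-K_y=\frac12\sum_{a>2}m_aG_a.
\end{equation}

\smallskip
\textsc{Case A.} Suppose that $n=2$, so that the sum in \eqref{eq:12} is empty. We have $(x-y)K=\nu_2-\nu_1$ and $\partial_x\nu_2=\partial_y\nu_1=-K$. Hence
\[
(x-y)K_{xy}=2(K_x-K_y).
\]
On the set where $K\neq0$, we have $df=d\log|K|$, and this equation reads $f_{xy}+f_xf_y=4q$. Together with \eqref{eq:q} it gives
\[
5f_{xy}+f_xf_y=0,\qquad 5(f_x-f_y)=2(x-y)f_xf_y.
\]
These are the equations of Lemma \ref{lem:functional} for $\varphi=e^{f/5}$. So $dK=0$ wherever $K\neq0$, and $K$ is constant.

\smallskip
\textsc{Case B.} Suppose that $n\geq3$. Fix $a>2$ and write $z=x_a$, $P=K_{1a}$, $Q=K_{2a}$ and $G=G_a$. The definition of $G$ and Lemma \ref{lem:bianchi} give
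\begin{equation}\label{eq:PQ}
P=K+(z-y)G,\qquad Q=K+(z-x)G,\qquad P_y=Q_x=G.
\end{equation}
In particular $P-Q=(x-y)G$. Differentiating this in $x$, and then in $y$, we get
\begin{equation}\label{eq:Px}
P_x=2G+(x-y)G_x,\qquad (x-y)G_{xy}=2(G_x-G_y).
\end{equation}
From \eqref{eq:PQ} we also obtain
\begin{equation}\label{eq:sum}
(y-z)Q+(x-y)K=(x-z)P,\qquad (y-z)Q_y+(x-y)K_y=2(x-z)G,
\end{equation}
where the second identity follows by differentiating the first in $y$.

Now use \eqref{eq:key} for the pairs $(1,a)$, $(2,a)$ and $(2,1)$ to eliminate the Ricci eigenvalues:
\[
(x-z)(Pf_x-P_x)=(y-z)(Qf_y-Q_y)+(x-y)(Kf_y-K_y).
\]
By \eqref{eq:sum} the right side equals $(x-z)(Pf_y-2G)$. Hence
\[
P(f_x-f_y)=P_x-2G=(x-y)G_x.
\]
The same argument applies with $x$ and $y$ interchanged. We conclude that
\begin{equation}\label{eq:dG}
G_x=2qP,\qquad G_y=2qQ.
\end{equation}
The second equation in \eqref{eq:Px} now says that $G_{xy}=4qG$. On the other hand, differentiating \eqref{eq:dG} gives $G_{xy}=2q_yP+2qG=2q_xQ+2qG$. Therefore
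\begin{equation}\label{eq:qG}
q_yP=q_xQ=qG.
\end{equation}

We claim that $qG=0$. On an open set where $qG\neq0$, the derivatives $q_x$ and $q_y$ do not vanish. There \eqref{eq:qG} and $P-Q=(x-y)G$ imply
\[
q(q_x-q_y)=(x-y)q_xq_y.
\]
With \eqref{eq:qEPD} this gives $2qq_{xy}=q_xq_y$. The last two equations are those of Lemma \ref{lem:functional} for $\varphi=\sqrt{|q|}$. So $q$ is locally constant, a contradiction.

Next we claim that $G=0$. Consider an open set on which $G\neq0$. There $q=0$, so by \eqref{eq:dG} every $G_b$ with $b>2$ is independent of $x$ and $y$. Then \eqref{eq:PQ}, applied to the index $b$, gives $K_x=K_y=2G_b$. Thus all the $G_b$ are equal to $G$, and \eqref{eq:12} becomes
\[
Kf_x=\frac{n+2}{2}\,G.
\]
We differentiate in $y$ and use $f_{xy}=-q=0$ to get $2Gf_x=0$. So $f_x=0$, and then $G=0$, a contradiction.

We have shown that $G_a=0$ for every $a>2$. By \eqref{eq:PQ}, $K_{1a}=K_{2a}=K$ and $K_x=K_y=0$. By \eqref{eq:12}, $Kf_x=0$. Hence the left side of \eqref{eq:key} vanishes for $i=1$ and every $a\neq1$. All the $\rho_a$ are therefore equal, and $g$ is Einstein by Schur's lemma and analyticity.
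\end{proof}

In a chart of order one we use arclength on $I_1$ and write $x=x_1$, so that
\[
g=dt^2+\sum_{a>1}r_a^2g_a,\qquad r_a^2=|x(t)-x_a|,\qquad x'\neq0.
\]

\begin{prop}\label{prop:order1}
Let $(g,f)$ be a gradient Ricci soliton that is not Einstein. In a Levi-Civita chart of order one we have $l=2$, the metric $g_2$ is Einstein, and $f=f(t)$.
\end{prop}

\begin{proof}
For $a>1$ put $s_a=r_a'/r_a=x'/(2(x-x_a))$, and let $H=\sum_{a>1}m_as_a$. By Proposition \ref{prop:key} and the usual formulas for warped products, $\Ric_{g_a}=p_ag_a$ for a function $p_a$ on $F_a$, and
\begin{equation}\label{eq:multi}
K_{1a}=-s_a'-s_a^2,\qquad K_{ab}=-s_as_b,\qquad \rho_a=\frac{p_a}{r_a^2}-s_a'-Hs_a
\end{equation}
for distinct $a,b>1$.

We first show that $f=f(t)$. Let $Y\in E_a$ and $Z\in E_b$ be adapted, where $a>1$ and $b\neq a$. We allow $b=1$. Then $Y(\rho_b)=0$ and $g(\nabla_ZZ,Y)=0$. So for $T=\lambda I-\Ric$ we have
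\[
0=g\bigl((\nabla_YT)Z-(\nabla_ZT)Y,Z\bigr)=g(R(Y,Z)\nabla f,Z)=-K_{ab}\,Y(f).
\]
If $l\geq3$, we choose $b>1$. Then $K_{ab}\neq0$, and so $Y(f)=0$. If $l=2$, then $K_{12}=0$ on the open set where $Y(f)\neq0$. On this set $\rho_1=0$, and $\rho_2=0$ by \eqref{eq:key}. As $g$ is not Einstein, the set is empty.

The soliton equation on $E_a$ is now $\rho_a+f's_a=\lambda$, which shows that $p_a$ is constant. Multiplied by $x-x_a$, it reads
\begin{equation}\label{eq:fiber}
\pm p_a-\frac{x''}{2}+\frac{(x')^2}{2(x-x_a)}-\frac{(H-f')x'}{2}=\lambda(x-x_a).
\end{equation}
Suppose that $l\geq3$. Subtracting two of these equations gives
\[
(x')^2=\beta(x-x_a)(x-x_b)
\]
with a constant $\beta\neq0$. Since $x$ is not constant, this equation determines the set $\{x_a,x_b\}$. So $l=3$. After adding a constant to all eigenvalues we may assume that $x_3=-x_2\neq0$. Then
\[
(x')^2=\beta(x^2-x_2^2),\qquad x''=\beta x.
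\]
By \eqref{eq:multi} we have $K_{12}=K_{13}=-\beta/4$. Thus $f''=\lambda-\rho_1$ is constant, say $f'=\alpha t+\gamma$. Both $(x')^2/(x-x_a)$ and $Hx'$ are affine functions of $x$, so \eqref{eq:fiber} gives
\[
(\alpha t+\gamma)x'=Ax+B
\]
for some constants $A$ and $B$. Applying $d^2/dt^2-\beta$ yields $2\alpha\beta x=-\beta B$, so $\alpha=B=0$. The functions $x$ and $x'$ are linearly independent, because $xx''-(x')^2=\beta x_2^2\neq0$. Hence $\gamma=0$. Then $f$ is constant and $g$ is Einstein, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The field $\Lambda$ is analytic and not identically zero. So the Levi-Civita charts of positive order cover an open dense set. By Propositions \ref{prop:order2} and \ref{prop:order1}, in each of them $g=dt^2+r^2g_F$, with $g_F$ Einstein, $f=f(t)$ and $r^2=|x_1-x_2|$. Thus
\begin{equation}\label{eq:Lform}
L=c\,\bigl(I+\kappa r^2\,dt\otimes\partial_t\bigr)
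\end{equation}
with constants $c=x_2>0$ and $\kappa\neq0$. By \eqref{eq:gbar} we get $\bar g=c^{-n-1}g_\kappa$.
\end{proof}

For later use we record the soliton equations of this warped product. With $\Ric_{g_F}=p\,g_F$ and $s=r'/r$, they are
\begin{equation}\label{eq:ODE}
\begin{aligned}
\rho_1+f''&=\lambda, & \rho_1&=-(n-1)(s'+s^2),\\
\rho_2+f's&=\lambda, & \rho_2&=\frac{p}{r^2}-s'-(n-1)s^2.
\end{aligned}
\end{equation}

\section{Proof of Theorem B}

By Theorem A we have to show that a non-Einstein warped product soliton cannot remain a soliton when it is replaced by $g_\kappa$. In suitable variables this replacement is a translation. A common solution of the two soliton equations turns out to be algebraic, and its derivative has no poles.

\begin{proof}[Proof of Theorem B]
Suppose that $g$ and $\bar g$ are not affinely equivalent and that $g$, say, is not Einstein. We work in a neighborhood given by Theorem A and rescale so that $\bar g=g_\kappa$.

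Take $z=r^{-2}$ as a coordinate and regard $S=s^2>0$ as a function of $z$. A dot will denote $d/dz$. Since $d/dt=-2zs\,d/dz$, we have
\begin{equation}\label{eq:rhoS}
\rho_1=(n-1)(z\dot S-S),\qquad \rho_2=pz+z\dot S-(n-1)S.
\end{equation}
Eliminating $f$ from \eqref{eq:ODE} gives
\begin{equation}\label{eq:S1}
2S\ddot S-\dot S^2-p\dot S=\frac{S(\lambda+(n-1)S)}{z^2}-\frac{2pS+(2S+\lambda)\dot S}{z}.
\end{equation}

The metric $g_\kappa$ has the form $d\bar t^2+\bar r^2g_F$, where
\[
\bar r^{-2}=z+\kappa,\qquad \frac{d\log\bar r}{d\bar t}=s.
\]
This is a Levi-Civita chart of order one for the pair $(\bar g,L^{-1})$. If $\bar g$ is not Einstein, its potential depends only on $\bar t$ by Proposition \ref{prop:order1}. If $\bar g$ is Einstein, we use a constant potential. In either case, with $w=z+\kappa$ and some constant $\bar\lambda$,
\begin{equation}\label{eq:S2}
2S\ddot S-\dot S^2-p\dot S=\frac{S(\bar\lambda+(n-1)S)}{w^2}-\frac{2pS+(2S+\bar\lambda)\dot S}{w}.
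\end{equation}

By Lemma \ref{lem:algebraic} below, $S=\alpha z+\beta$ for some constants $\alpha$ and $\beta$. Multiply \eqref{eq:S1} by $z^2$. Comparing the coefficients of $z^2$ gives $\alpha(p-(n-2)\alpha)=0$. If $\alpha=0$, then $\beta>0$ and the coefficients of $z$ give $p=0$. So $p=(n-2)\alpha$ in both cases. By \eqref{eq:rhoS} we then have $\rho_1=\rho_2=-(n-1)\beta$, and $g$ is Einstein. This contradiction proves the theorem.
\end{proof}

\begin{lem}\label{lem:algebraic}
Let $\kappa\neq0$. An analytic function $S$ that solves both \eqref{eq:S1} and \eqref{eq:S2} on an interval has constant derivative.
\end{lem}

\begin{proof}
Subtracting the two equations gives
\begin{equation}\label{eq:first}
\frac{2\kappa S+\lambda w-\bar\lambda z}{zw}\,\dot S
=S\left(\frac{\lambda+(n-1)S}{z^2}-\frac{\bar\lambda+(n-1)S}{w^2}-\frac{2p\kappa}{zw}\right).
\end{equation}
If the coefficient of $\dot S$ vanishes identically, we are done. Otherwise $\dot S=\Phi(z,S)$ on a subinterval, where $\Phi$ is a rational function of two variables. Its expansion at $S=\infty$ is
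\[
\Phi=hS+O(1),\qquad h=\frac{n-1}{2}\Bigl(\frac1z+\frac1w\Bigr).
\]
Substitute $\Phi$ for $\dot S$ and $\Phi_z+\Phi\Phi_S$ for $\ddot S$ in \eqref{eq:S1}. This produces a relation $\Psi(z,S)=0$ with $\Psi$ rational. In the expansion of $\Psi$ at $S=\infty$ the coefficient of $S^2$ is
\[
2\dot h+h^2+\frac{2h}{z}-\frac{n-1}{z^2}
=\frac{(n-1)(n-5)}{4}\Bigl(\frac1{z^2}+\frac1{w^2}\Bigr)+\frac{n^2-1}{2zw}.
\]
This is not the zero function, so $\Psi\neq0$ and $S$ is algebraic. Equations \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:first} then hold on the compact Riemann surface of $S$. It suffices to show that $\dot S$ has no poles on this surface.

Suppose that $\dot S$ has a pole over a finite point $z_0$. At least one of $z_0$ and $z_0+\kappa$ is nonzero, so one of the equations \eqref{eq:S1} and \eqref{eq:S2} gives
\begin{equation}\label{eq:near}
2S\ddot S-\dot S^2=O\bigl(|\dot S|+|S|+|S\dot S|+|S|^2\bigr)\qquad\text{as }z\to z_0.
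\end{equation}
The Puiseux expansion has the form $S=S_0+\alpha(z-z_0)^\gamma+\cdots$ with $\alpha\neq0$, $\gamma<1$ and $\gamma\neq0$. Here we take $S_0=0$ when $\gamma<0$. If $S_0\neq0$, then $2S\ddot S$ has order $\gamma-2$, and every other term in \eqref{eq:near} has higher order. If $S_0=0$, then the left side starts with $\alpha^2\gamma(\gamma-2)(z-z_0)^{2\gamma-2}$, and the right side has higher order. Both cases are impossible.

Suppose that $\dot S$ has a pole over $z=\infty$. Then $S\sim\alpha z^\gamma$ with $\alpha\neq0$ and $\gamma>1$. The terms of order $z^{2\gamma-2}$ in \eqref{eq:S1} give $\gamma^2=n-1$. The terms of order $z^{2\gamma-3}$ in \eqref{eq:first} give $\gamma=n-1$. Together these contradict $\gamma>1$.
\end{proof}

\begin{cor}\label{cor:fields}
On a gradient Ricci soliton that is not Einstein, every diffeomorphism between connected open sets that preserves unparametrized geodesics is affine. In particular, every local projective vector field is affine.
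\end{cor}

\begin{proof}
If $\phi$ is such a diffeomorphism, apply Theorem B to $g$ and $\phi^*g$.
\end{proof}

\section{Complete Solitons}

In this section we prove Theorem C. For $\lambda\geq0$ we combine Theorem A with known classification results. For $\lambda<0$ we estimate the growth of the warping function.

When $n\geq3$, the tensor $D$ of Cao and Chen is a constant multiple of the totally trace-free part of
\[
(X,Y,Z)\longmapsto df(X)\Ric(Y,Z)-df(Y)\Ric(X,Z).
\]
For $n=3$ it coincides with the Cotton tensor.

\begin{thm}\label{thm:known}
Let $(M,g,f)$ be a complete gradient Ricci soliton with $\lambda\geq0$. Assume that $n=2$, or that $n\geq3$ and $D=0$. Then $g$ is Einstein, or it is the Bryant soliton up to scaling, or $n\geq3$ and $g$ is a finite quotient of $\Real\times N^{n-1}$ with $\Ric_N=\lambda g_N$ and $\lambda>0$.
\end{thm}

For surfaces see Bernstein and Mettler \cite{BM}. The shrinking case is in \cite{CCZ} for $n=3$ and in \cite{CC13} for $n\geq4$. The steady case is due to Cao and Chen \cite{CC12,CC13} for $n=3,4$ and to Cao and Yu \cite{CY} for $n\geq5$.

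\begin{prop}\label{prop:nonexpanding}
Let $(M,g,f)$ be a complete shrinking or steady gradient Ricci soliton that is neither Einstein nor homothetic to the Bryant soliton. Then any metric on an open subset of $M$ that is geodesically equivalent to $g$ is affinely equivalent to $g$.
\end{prop}

\begin{proof}
If not, Theorem A provides an open set on which $g=dt^2+r^2g_F$, with $f=f(t)$ and $r'\neq0$. There $\Ric=\rho_2g+(\rho_1-\rho_2)dt^2$ and $df=f'dt$. So for $n\geq3$ the tensor $D$ vanishes on this set, and by analyticity on $M$. Theorem \ref{thm:known} then leaves only the quotients of $\Real\times N$ with $n\geq3$, on which $\Hess f$ has rank one. However, $f'$ is not identically zero, since $g$ is not Einstein. So at some point $\Hess f$ has the nonzero eigenvalue $f'r'/r$ with multiplicity at least $n-1\geq2$.
\end{proof}

For expanding solitons we use an elementary comparison.

\begin{lem}\label{lem:growth}
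Let $\sigma>0$ satisfy $\sigma'\geq b-(t+C+C\sigma)\sigma$ on $[t_0,\infty)$, where $b$ and $C$ are positive constants. Then $\liminf_{t\to\infty}t\sigma(t)\geq b$.
\end{lem}

\begin{proof}
Fix $0<\theta<b$. For large $t$ the inequality $\sigma\leq\theta/t$ implies $\sigma'\geq(b-\theta)/2$. So $\sigma$ cannot stay below $\theta/t$, and for large $t$ it cannot cross $\theta/t$ from above.
\end{proof}

\begin{prop}\label{prop:expanding}
Let $(M,g,f)$ be a complete expanding gradient Ricci soliton that is not Einstein. Then any complete metric $\bar g$ that is geodesically equivalent to $g$ is affinely equivalent to $g$.
\end{prop}

\begin{proof}
Normalize so that $\lambda=-1$, and suppose that the conclusion fails. Choose a neighborhood as in Theorem A and extend one of its $t$-curves to a geodesic $\gamma:\Real\to M$. Let $Y$ be a parallel unit normal field along $\gamma$. Inside the neighborhood $rY$ is a Jacobi field. By analyticity its extension to $\Real$ remains a multiple of $Y$, so $r$ extends to an analytic function on $\Real$. Write $f(t)=f(\gamma(t))$. The following identities hold in the neighborhood by \eqref{eq:ODE} and Theorem A, and hence hold for all $t$:
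\begin{align}
rr''+(n-2)(r')^2-f'rr'&=p+r^2,\label{eq:r}\\
r^2\scal&=(n-1)\bigl(p-2rr''-(n-2)(r')^2\bigr),\label{eq:scal}\\
(1+\kappa r^2)\,|\gamma'|_{\bar g}&=\text{a positive constant}.\label{eq:speed}
\end{align}

A complete expanding soliton with $\lambda=-1$ has $\scal\geq-n$, see \cite{PRS}. By Hamilton's identity the function $\scal+|\nabla f|^2+2f$ is constant. So $|\nabla f|^2<2(C_0-f)$ for some constant $C_0$. The function $\sqrt{2(C_0-f)}$ is therefore $1$-Lipschitz, and
\begin{equation}\label{eq:fbound}
|f'(t)|\leq|t|+C.
\end{equation}

Where $r>0$, equation \eqref{eq:r} says that $s=r'/r$ satisfies
\begin{equation}\label{eq:s}
s'=\Bigl(1+\frac{p}{r^2}\Bigr)-(n-1)s^2+f's.
\end{equation}
Choose $t_0$ with $r>0$, $s\neq0$ and $1+p/r^2\neq0$. After reversing $\gamma$ if necessary, $s$ and $1+p/r^2$ have the same sign at $t_0$.

\smallskip
\textsc{Case A.} Both are negative. Then $p<0$, so $r$ has no zeros by \eqref{eq:r}. As long as $s<0$, the function $r$ decreases, and $1+p/r^2\leq-b$ for a fixed $b>0$. By \eqref{eq:s} the function $s$ cannot return to zero. So \eqref{eq:fbound} allows us to apply Lemma \ref{lem:growth} to $\sigma=-s$, and we find that $r\to0$. Now \eqref{eq:scal} and $\scal\geq-n$ give
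\[
2rr''\leq p+\frac{n}{n-1}\,r^2<0
\]
for large $t$. But a positive function on a half-line cannot be both strictly decreasing and concave.

\smallskip
\textsc{Case B.} Both are positive. As long as $s>0$, the function $r$ increases, and $1+p/r^2\geq b$ for a fixed $b>0$. So $s>0$ for all $t\geq t_0$. Lemma \ref{lem:growth} applied to $\sigma=s$ shows that $r\to\infty$. We can then apply the lemma again with any $b<1$. This gives $r^2\geq t^{3/2}$ for large $t$.

By \eqref{eq:speed} it follows that $\kappa>0$ and that $\gamma|_{[t_0,\infty)}$ has finite $\bar g$-length. This curve is a reparametrized $\bar g$-geodesic. As $\bar g$ is complete, that geodesic extends smoothly to a compact parameter interval. Hence the curve has finite $g$-length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume that $g$ and $\bar g$ are not affinely equivalent.

Suppose first that $g$ is Einstein. For $n\geq3$ we are in case (2) by the theorem of Kiosak and Matveev \cite{KM} stated in the introduction. For $n=2$ both metrics have constant curvature by Beltrami's theorem. If the universal cover were not a sphere, each metric would identify it projectively with the affine plane or with the Klein disc. These two models are not projectively equivalent, and their projective automorphisms are affine maps and hyperbolic isometries respectively. The metrics would then be affinely equivalent. So we are again in case (2).

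Suppose now that $g$ is not Einstein. By Propositions \ref{prop:nonexpanding} and \ref{prop:expanding} it is the Bryant soliton up to scaling. In a neighborhood given by Theorem A the scalar curvature is a nonconstant function of $t$. So the warped product structure there is the rotationally symmetric one. By analyticity \eqref{eq:Lform} holds on all of $\Real^n$, and $\bar g$ is a constant multiple of some $g_\kappa$.
\end{proof}

\end{document}
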